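\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cc}{\mathsf c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Compressible MHD equations with only magnetic diffusion]
{Sharp lifespan and shock formation for the 2D compressible MHD equations
with only magnetic diffusion}
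\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the three-dimensional torus, magnetic diffusion and a Diophantine background
magnetic field are known to prevent singularities in small inviscid compressible
flows. We determine what this mechanism achieves for localized disturbances in the
plane. Near any nonzero constant field, Schwartz data of size $\e$ give smooth
decaying solutions up to time $c\e^{-2}$, with no condition on the vorticity. When
the Alfv\'en speed is below the sound speed, this bound is sharp for every positive
resistivity. For an open set of fixed profiles, including compactly supported ones,
a shock forms at a time comparable to $\e^{-2}$. The gradients of the density and
the velocity blow up, while the magnetic field remains Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

An inviscid isentropic gas with finite electrical conductivity is described by the
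magnetohydrodynamic (MHD) system
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho(\p_tu+u\cdot\nabla u)+\nabla P(\rho)=B\cdot\nabla B-\tfrac12\nabla|B|^2,\\
&\p_tB+u\cdot\nabla B-B\cdot\nabla u+B\dv u=\eta\Delta B,\qquad \dv B=0 .
\end{aligned}\right.
\end{equation}
Here $x\in\R^2$, $\rho$ is the density, $u,B\in\R^2$ are the velocity and the
magnetic field, $P$ is a smooth pressure law, and $\eta>0$ is the resistivity.
We consider the steady state $(1,0,\beta e_1)$ with $\beta>0$, in units for which
$P'(1)=1$. Thus $\beta$ is the ratio of the Alfv\'en speed to the sound speed.
The perturbation $V=(n,u,b)=(\rho-1,u,B-\beta e_1)$ has initial data
\begin{equation}\label{data}
V(0)=\e\Phi,\qquad
\Phi\in\mathcal S_0:=\{(n,u,b)\in\mathcal S(\R^2;\R^5):\dv b=0\}.
\end{equation}
We write $T_\e(\Phi)$ for the lifespan of the smooth solution.

Without a magnetic field, small localized disturbances develop singularities.
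This goes back to Sideris \cite{Si} in three dimensions and Rammaha \cite{Ra} in
two. Alinhac \cite{Al93,Al99} found the sharp planar lifespan, of order $\e^{-2}$,
for rotationally invariant flows and for quasilinear wave equations. For the
formation of multidimensional shocks we refer to \cite{Ch,LS,BSV,SV,KWYY}.
Singularities also occur in ideal MHD ($\eta=0$); see \cite{ACY,CL} for plane
symmetric and axisymmetric flows.

When $\eta>0$, the background field transfers part of the magnetic dissipation to
the fluid. This effect has been studied at length for incompressible models, for
instance in \cite{BLW,CFLWZ,ZZ}. For inviscid compressible flows with heat
conduction, small global solutions were constructed by Wang and Xin \cite{WX} in a
strip, and by Wu, Xu and Zhai \cite{WXZ} on $\mathbb T^3$ near a Diophantine field.
The work closest to ours is that of Li and Qiao \cite{LQ}, who proved small data
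global existence for the isentropic system \eqref{MHD} on $\mathbb T^3$, again near
a Diophantine field. In that setting resistivity alone suppresses shocks. This
raises the question whether it does so for localized disturbances in the whole
space, where the waves also disperse.

The linearization of \eqref{MHD} is
\begin{equation}\label{lin}
\p_tn+\dv u=0,\qquad \p_tu+\nabla n=\beta j\,e_2,\qquad
\p_tb-\eta\Delta b=\beta\nabla^\perp u_2,
\end{equation}
where $j=\p_1b_2-\p_2b_1$ and $\nabla^\perp=(-\p_2,\p_1)$. All Fourier modes with
$\xi_1\xi_2\neq0$ are damped. The condition of Shizuta and Kawashima \cite{SK}
fails only on the two axes, for shear flows parallel to the field and for sound
waves travelling along it. The damping leads to our first result.

\begin{Thm}\label{Thm1}
Let $\beta,\eta>0$ and $\Phi\in\mathcal S_0$. There are $c,C>0$ such that, for all
small $\e>0$, we have $T_\e(\Phi)>c\e^{-2}$ and
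\begin{equation}\label{decay}
\|V(t)\|_{H^4}\le C\e(1+t)^{-1/4},\qquad
\|V(t)\|_{W^{1,\infty}}\le C\e(1+t)^{-1/2}\qquad(0\le t\le c\e^{-2}).
\end{equation}
\end{Thm}

By this time all but a fraction $O(\e)$ of the initial energy has been dissipated.
Our main result shows that the remaining energy is enough to form a shock.

\begin{Thm}\label{Thm2}
Let $0<\beta<1$, $\eta>0$ and $\gamma:=1+\frac12P''(1)\neq0$. There are a nonempty
open set $\mathcal O\subset\mathcal S_0$ and constants $\e_0,C>0$ such that, for
all $\Phi\in\mathcal O$ and $0<\e\le\e_0$, the lifespan $T_\e=T_\e(\Phi)$ satisfies
\[
C^{-1}\e^{-2}\le T_\e\le C\e^{-2}.
\]
Moreover $\|V(t)\|_{L^\infty}+\|\nabla B(t)\|_{L^\infty}\le C\e$ for $t<T_\e$,
whereas for $t$ close to $T_\e$
\begin{equation}\label{rate}
\frac{C^{-1}}{T_\e-t}\le\|\nabla\rho(t)\|_{L^\infty},\ \|\nabla u(t)\|_{L^\infty}
\le\frac{C}{T_\e-t}.
\end{equation}
\end{Thm}

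\begin{Rem}
Every polytropic or isothermal gas has $\gamma\ne0$. Compactly supported profiles
are dense in $\mathcal S_0$ (cut off the stream function of $b$), so $\mathcal O$
contains such profiles. Since $\Phi$ does not depend on $\e$, no norm on
$C_c^\infty$, however strong, admits a small data global existence theorem. We know
of no earlier determination of the lifespan of localized solutions of \eqref{MHD}
with $\beta,\eta>0$. We do not obtain the upper bound for $\beta\ge1$, and we do
not treat three dimensions.
\end{Rem}

Let us explain the proof of Theorem \ref{Thm2}. The damping leaves a beam of sound
whose angular width is of order $t^{-1/2}$. For a profile of short wavelength, the
beam follows a damped Burgers equation on each ray. Two difficulties arise in
following it up to the shock. There is no finite speed of propagation, so the
whole solution must be controlled, including the vortical wake. In addition, the
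parabolic equation must be differentiated in characteristic coordinates whose
Jacobian $\mu$ tends to zero.

For the first difficulty we use Klainerman's vector fields \cite{Kl}. The scaling
field is commuted with the diffusion as in \cite{CLLM}. The rotation field does
not commute with \eqref{lin}, but after multiplication by a factor of order $\e$
its commutator is controlled by the dissipation. In the wake we solve the
induction equation for a derivative of the velocity, as is done in the stability
theory (see \cite[Proposition 3.2]{CFLWZ}).

For the second difficulty we use the good unknown and the ghost weight of Alinhac
\cite{Al89,Al01}. The dangerous parabolic commutator is handled by a trace
estimate for a combination of $\nabla b$ and $u_2$, essentially the electric
field. The top order energy may grow like a power of $1/\min\mu$, but the power
does not depend on the number of derivatives. Integration in time then bounds the
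lower order derivatives. Singular top order energies with a descent to lower
orders are due to Christodoulou \cite{Ch}, and space-time derivatives in
coordinates adapted to the acoustic characteristics are used in \cite{SV}.

Section \ref{S2} contains the linear estimates. Theorem \ref{Thm1} is proved in
Section \ref{S3} and Theorem \ref{Thm2} in Section \ref{S4}. We use the local
theory for symmetric hyperbolic--parabolic systems \cite{Ka}: data in $H^\infty$
with $\inf\rho>0$ give a unique $H^\infty$ solution, which continues as long as
$\|V\|_{H^4}$ and $\|1/\rho\|_{L^\infty}$ stay bounded. Energy estimates with
polynomial weights show that the Schwartz class is preserved.

\section{Key linear estimates}\label{S2}

The dilation $(t,x)\mapsto(t/\ell,x/\ell)$ replaces $\eta$ by $\nu=\eta/\ell$ and
leaves $\beta$ and $P$ unchanged. It therefore suffices to prove both theorems for
one resistivity $\nu\ge1$ of our choice. We set
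\begin{equation}\label{par}
T=\e^{-2},\qquad \lambda=\sqrt{\nu/T},\qquad R=\sqrt{\nu T},
\qquad\text{so that}\quad R=\lambda T,\quad \nu=\lambda R .
\end{equation}
We always take $\e$ small in terms of $\nu$; in particular $\lambda\le\nu^{-2}$.
Constants $c,C$ are independent of $\nu$ and $\e$, while $c_\nu,C_\nu$ may depend
on $\nu$.

After the first equation is multiplied by $P'(\rho)/\rho$, \eqref{MHD} reads
$\cP_VV=0$, where for $W=(n,u,b)$
\[
\cP_VW=\sum_{a=0}^2S_a(V)\p_aW-(0,\nu\Delta b),\qquad \p_0=\p_t .
\]
The matrices $S_a$ are symmetric and $S_0=\operatorname{diag}(P'/\rho,\rho,\rho,1,1)$.
The operator $\cL=\cP_0$ is that of \eqref{lin}. Let $Z$ range over
\[
\p_t,\quad\p_1,\quad\p_2,\quad\Sigma=t\p_t+x\cdot\nabla,\quad\lambda\Omega,
\]
where $\Omega$ is $\p_\theta$ acting on components in the polar frame
$(e_r,e_\theta)$. We write $Z^{\le N}W$ for the family of all $Z^\alpha W$ with
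$|\alpha|\le N$. For a weight $\omega\ge0$ put
\[
I_\omega(W)=\int\Big(\sum_a\p_a\omega\,S_a(V)W\cdot W
+3\nu\frac{|\nabla\omega|^2}{\omega}|b|^2\Big)dx .
\]

\begin{Prop}\label{energy}
Let $|V|$ be small and $\cP_VW=f+(0,\dv g)$. Then
\begin{equation}\label{en0}
\frac d{dt}\int\omega S_0W\cdot W+\nu\int\omega|\nabla b|^2
\le I_\omega(W)+\int\omega\Big(C|\p V||W|^2+2f\cdot W+\frac3\nu|g|^2\Big).
\end{equation}
If $N\ge1$ and $|Z^{\le N/2}V|\le1$, there are constants $c_\alpha>0$ such that
$H^\omega_N=\sum_{|\alpha|\le N}c_\alpha\int\omega S_0Z^\alpha W\cdot Z^\alpha W$ obeys
\begin{equation}\label{enN}
\begin{aligned}
\frac d{dt}H^\omega_N+c\nu\int\omega|\nabla Z^{\le N}b|^2
\le{}&\sum c_\alpha I_\omega(Z^\alpha W)+\frac C\nu\int\omega|Z^{\le N}g|^2\\
&+C\int\omega|Z^{\le N}W|\big(T^{-1}|Z^{\le N}W|+|Z^{\le N}f|+\mathcal C_N\big).
\end{aligned}
\end{equation}
Here $\mathcal C_N=\sum|Z^{\le i}V||Z^{\le l}W|$, summed over $i,l\le N$ with
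$i+l\le N+1$.

If $\beta<1$ and $\omega_*=2+\delta_*\arctan\frac{x_1-t}\nu$ with a small
$\delta_*=\delta_*(\beta)>0$, then for any cutoff $\chi\ge0$
\begin{equation}\label{ghost}
I_{\chi^2\omega_*}(W)\le-\frac c\nu\int_{|x_1-t|\le10\nu}\chi^2|\Pi W|^2
+C\int\big(\chi^2|V|+\chi|\p\chi|+\nu|\nabla\chi|^2\big)|W|^2,
\end{equation}
where $\Pi W=(n-u_1,u_2)$.
\end{Prop}

\begin{proof}
To get \eqref{en0}, multiply by $2\omega W$, integrate by parts and use Young's
inequality.

We have $\cL\Sigma W=(\Sigma+1)\cL W-(0,\nu\Delta b)$. The commutator of $\Omega$
with $\cL$ consists of the coupling terms of \eqref{lin} for a rotated background
field. Let $\hat Z$ denote $Z$ with $\Sigma$ replaced by $\Sigma+1$. Then
\begin{equation}\label{comm}
\cL Z^\alpha W=\hat Z^\alpha\cL W+(F_\alpha,\dv G_\alpha),
\end{equation}
where $F_\alpha$ is a linear combination of terms $\lambda\nabla Z^{\alpha'}b$, and
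$G_\alpha$ one of terms $\lambda Z^{\alpha'}u$ and $\nu\nabla Z^{\alpha'}b$, with
$|\alpha'|<|\alpha|$. Apply \eqref{en0} to $Z^\alpha W$. Since $\lambda^2/\nu=1/T$,
these terms contribute at most
$C\int\omega(T^{-1}|Z^{\le N}W|^2+\nu|\nabla Z^{\le|\alpha|-1}b|^2)$. The last part
is absorbed if $c_\alpha$ decreases fast enough with $|\alpha|$. The commutators
with $(S_a(V)-S_a(0))\p_a$ are $O(\mathcal C_N)$. This proves \eqref{enN}.

Finally,
\[
(S_0(0)-S_1(0))W\cdot W=(n-u_1)^2+u_2^2+|b|^2+2\beta u_2b_2
\ge(1-\beta)(|\Pi W|^2+|b|^2).
\]
The term $\nu|\nabla\omega_*|^2|b|^2$ is quadratic in $\delta_*$ and is absorbed by
this one. Hence \eqref{ghost} holds.
\end{proof}

\begin{Lem}\label{sob}
Let $t\ge1/\lambda$. If $r=|x|\ge t/16$, then
\begin{equation}\label{sob1}
|W(t,x)|^2\le C(\lambda t)^{-1}\|Z^{\le2}W\|^2_{L^2(||\cdot|-r|\le1)} .
\end{equation}
If $r\le t/16$, then, with norms taken over the disc of radius $t/8$,
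\begin{equation}\label{sob2}
|W(t,x)|^2\le C\|W\|_{H^1}
\big(\lambda\|Z^{\le2}W\|_{L^2}+\nu\|\nabla b\|_{H^2}+\|\cL W\|_{H^1}\big).
\end{equation}
\end{Lem}

\begin{proof}
The first bound is the Sobolev inequality in the variables $(r,\theta/\lambda)$.
For the second, write $f\equiv0$ if $\|f\|_{H^1}$ is bounded by a constant times
the bracket in \eqref{sob2}. We use $\p_t=t^{-1}(\Sigma-x\cdot\nabla)$. Clearly
$\nabla b\equiv0$, so $\p_tb\equiv0$. The induction equation gives
$\nabla u_2\equiv0$, hence $\p_tu_2\equiv0$. The equation for $u_2$ then gives
$\p_2n\equiv0$, and the equation for $n$ gives $\p_1(u_1-x_1n/t)\equiv0$.

Now cut off $b,u_2,n$ and $u_1-x_1n/t$ at scale $t$, and apply
$\|f\|_{L^\infty}^2\le C\|f\|_{H^1}\|\p_if\|_{H^1}$, which holds on $\R^2$ for
$i=1$ and for $i=2$ (see, e.g., \cite[Lemma 2.2]{CFLWZ}).
\end{proof}

\begin{Lem}\label{lindec}
Let $G(t)$ be the solution operator of $\cL$ on data with divergence-free magnetic
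part. For $t>0$,
\begin{equation}\label{d1}
\|G(t)f\|_{L^\infty}\le C_\nu t^{-1/4}\|f\|_{H^2}.
\end{equation}
For each $N$ there is a Schwartz seminorm $[\,\cdot\,]_N$ such that, for
$0\le t\le T$,
\begin{equation}\label{d2}
(1+t)^{1/4}\|Z^{\le N}G(t)f\|_{L^2}+(1+t)^{1/2}\|Z^{\le N}G(t)f\|_{L^\infty}
\le C_\nu[f]_N .
\end{equation}
\end{Lem}

\begin{proof}
Write $\xi=|\xi|(\cos\vartheta,\sin\vartheta)$ and $\hat j=|\xi|h$, so that
$|h|=|\hat b|$. In the time variable $|\xi|t$, with $d=\nu|\xi|$, the system is
\begin{equation}\label{ode}
\begin{aligned}
h'&=-dh-\beta\hat u_2,&\quad \hat u_2'&=\beta h-i\sin\vartheta\,\hat n,\\
\hat n'&=-i\sin\vartheta\,\hat u_2-i\cos\vartheta\,\hat u_1,&
\hat u_1'&=-i\cos\vartheta\,\hat n .
\end{aligned}
\end{equation}
Call the solution $\mathsf x$. We pass from observability to decay as in
\cite{Ha}. If $d=0$, then $h$ solves a fourth order equation whose constant
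coefficients lie in a compact set. The triangular form of \eqref{ode} gives
\[
\sin^2\vartheta\cos^2\vartheta\,|\mathsf x(0)|^2
\le C\sum_{l\le3}|h^{(l)}(0)|^2\le C\int_0^1|h|^2 .
\]
By Duhamel's formula, the bound by $\int_0^1|h|^2$ holds for $d>0$ with constant
$C(1+d^2)$. Since $|\mathsf x(0)|^2-|\mathsf x(1)|^2=2d\int_0^1|h|^2$, iteration
yields
\begin{equation}\label{four}
|\hat G(t,\xi)|\le C\exp\Big(-c_\nu t\,\frac{\min(\xi_1^2,\xi_2^2)}{1+|\xi|^2}\Big).
\end{equation}
The integral of the right side, or of its square, against $(1+|\xi|)^{-3}$ is
$O((1+t)^{-1/2})$. This proves \eqref{d1}, and \eqref{d2} for $N=0$.

Next express $\hat G$ in the polar frame of $\xi$. The fields $\Sigma+2$ and
$\lambda\Omega$ become the derivations $t\p_t-\xi\cdot\nabla_\xi$ and
$\lambda\p_\vartheta$. The proof of \eqref{enN}, with $V=0$, applies at each fixed
$\xi$. It shows that all derivatives of $\hat G$ along these two fields are bounded
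for $t\le T$. If $N$ such derivatives fall on
$\hat G(t,\xi)=\hat G(t/(N+1),\xi)^{N+1}$, each term retains an undifferentiated
factor. So these derivatives also satisfy \eqref{four}, with a smaller $c_\nu$.
The other fields only produce powers of $\xi$, and \eqref{d2} follows.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{S3}

Here $\nu=1$. Dividing by $S_0$, we write the system as $\cL V=\mathcal N(V)$. The
magnetic part of $\mathcal N(V)$ is divergence free, and
$\|\mathcal N(V)\|_{H^3}\le C\|V\|_{W^{1,\infty}}\|V\|_{H^4}$. Put
$W=V-\e G(t)\Phi$, and make the bootstrap assumption
\[
\|W(t)\|_{W^{1,\infty}}\le\e(1+t)^{-1/2}
\]
on an interval on which $t\le\e^{-2}$.

Differentiate the equation for $W$ up to four times in $x$, multiply by $S_0$, and
use \eqref{en0} with $\omega=1$. Moser's inequalities and \eqref{d2} give, for a
norm equivalent to that of $H^4$,
\[
\frac d{dt}\|W\|\le C\e(1+t)^{-1/2}\|W\|+C\e^2(1+t)^{-3/4}.
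\]
Hence $\|W\|_{H^4}\le C\e^2(1+t)^{1/4}$, and \eqref{decay} holds on the interval.
By \eqref{d1},
\[
\|W(t)\|_{W^{1,\infty}}\le C\e^2\int_0^t(t-t')^{-1/4}(1+t')^{-3/4}dt'\le C\e^2 .
\]
This improves the assumption for $t\le c\e^{-2}$, and completes the proof.\qed

\section{Proof of Theorem \ref{Thm2}}\label{S4}

The shock will form near $t=T$. The first two subsections follow the solution up
to $t_0=Te^{\sigma_0}$, for an arbitrary $\sigma_0\in(-\frac12,0)$; there the
constants may depend on $\sigma_0$. The remaining subsections go from $t_0$ to the
shock, with constants independent of $\sigma_0$.

\subsection{An approximate solution}

Fix $g_0\in C_c^\infty(0,\infty)$ with $g_0\ge0$ and $\int g_0=\frac12$, and set
\[
a(s)=-\gamma^{-1}\int_0^\infty g_0(\mathsf k)\,\mathsf k^{-1}\sin(\mathsf ks)\,d\mathsf k .
\]
This is an odd Schwartz function. The function $\gamma a'$ attains its minimum
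$-\frac12$ only at $0$, and $\gamma a'''(0)>0$. The solution of
$\mathsf B_J+\gamma\mathsf B\mathsf B_s=0$, $\mathsf B(0,s)=a(s)$, is therefore
smooth for $J<2$. With $s=r-t$, define
\begin{gather*}
\mathsf d=(T/t)^{1/2}e^{-\beta^2t\theta^2/(2\nu)},\qquad
J=T^{-1}\int_0^t\mathsf d\,dt'\le2\sqrt{t/T},\\
w=\mathsf d\,\mathsf B(J,s),\qquad w_1=\mathsf d\,a(s),\qquad
\Psi=-\frac\gamma2\mathsf d\int_0^J\mathsf B(J',s)^2dJ' .
\end{gather*}
Let $\p_t'$ be the time derivative at fixed $(s,\theta)$. Then
$w_3:=w-w_1=\p_s\Psi$ satisfies
\begin{equation}\label{burg}
\p_t'w_3+\frac{w_3}{2t}+\frac{\beta^2\theta^2}{2\nu}w_3+\gamma\e^2w\p_sw=0 .
\end{equation}

Let $\zeta_0$ be a cutoff supported in $[-\frac14,\frac14]$ and equal to $1$ on
$[-\frac18,\frac18]$. Put $\zeta=\zeta_0(s/t)\zeta_0(\theta)(1-\zeta_0(t/8\nu))$ and
$\mathbf r=(1,e_r,0)$. We write $\cA^p$ for any function supported in
$\operatorname{supp}\zeta$ such that, for $t\le t_0$ and all $i,l,l',M$,
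\[
\big|(t\p_t')^i\p_s^l(\sqrt{\nu/t}\,\p_\theta)^{l'}f\big|
\le Ct^{-p}\big(1+|s|+\sqrt{t/\nu}\,|\theta|\big)^{-M}.
\]
Such a function satisfies $\|Z^\alpha f\|_{L^\infty}\le Ct^{-p}$ and
$\|Z^\alpha f\|_{L^2}\le C(\nu t)^{1/4}t^{-p}$. In the class $\cA^p_\nu$ we let the
constants depend on $\nu$, and we also allow an added function that is rapidly
decreasing in $(t,x)$ with all its derivatives. Note that
\[
\zeta\Psi\in\cA^0,\quad \e\zeta w\in\cA^{1/2},\quad \e\cA^p\subset\cA^{p+1/2},\quad
\theta\cA^p\subset\nu^{1/2}\cA^{p+1/2},\quad
t^{-1}\p_\theta\cA^p\subset\nu^{-1/2}\cA^{p+1/2}.
\]

\begin{Lem}\label{beam}
For large $\nu$ there is $\Phi_1\in\mathcal S_0$, independent of $\e$, such that
$V_1=G(t)\Phi_1$ satisfies
\[
V_1=\e\zeta w_1\mathbf r+\nu^{-1}\cA^{1/2}+\cA^1_\nu .
\]
Up to rapidly decreasing functions, its components satisfy $b\in\nu^{-1/2}\cA^1$
and $(n-u_r,u_\theta)\in\nu^{1/2}\cA^1$. The constants do not depend on $\sigma_0$.
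\end{Lem}

\begin{proof}
By \eqref{ode}, the eigenvalues $\Lambda$ at frequency $|\xi|=\mathsf k$ solve
\[
(\Lambda^2+\mathsf k^2)\big(\Lambda(\Lambda+\nu\mathsf k^2)+\beta^2\mathsf k^2\big)
=\beta^2\mathsf k^4\sin^2\vartheta .
\]
Divide by $\nu$ and apply the implicit function theorem. For
$\mathsf k\in\operatorname{supp}g_0$ we obtain a root
\[
\Lambda=-i\mathsf k-\nu^{-1}\sin^2\vartheta\,\big(\tfrac12\beta^2+O(\nu^{-1})\big).
\]
By \eqref{ode} its eigenvector is
$\mathbf e=(1,\xi/|\xi|,0)+\nu^{-1}\sin\vartheta\,O(1)$. These error bounds persist
under differentiation in $\xi$. Define
\[
V_1=\operatorname{Re}\iint e^{ix\cdot\xi+t\Lambda}\,\mathbf e\,
g_1(\mathsf k)\zeta_0(8\vartheta)\,d\vartheta\,d\mathsf k,\qquad
\Big(\frac{2\pi}{i\mathsf k}\Big)^{1/2}g_1=\frac{ig_0}{\gamma\mathsf k},
\]
and $\Phi_1=V_1(0)$. Where $\zeta\ne1$ and $t+r$ is large, the phase
$x\cdot\xi-t|\xi|$ has gradient of size at least $c(t+r)$. Each derivative of the
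amplitude costs at most $C\sqrt{1+t}$. So $(1-\zeta)V_1$ is rapidly decreasing.

On $\operatorname{supp}\zeta$ substitute $\varpi=2\sin\frac{\vartheta-\theta}2$.
The phase becomes $\mathsf ks-\mathsf kr\varpi^2/2$, and
\[
\int e^{-i\mathsf kr\varpi^2/2}F(\varpi)\,d\varpi
=\Big(\frac{2\pi}{i\mathsf kr}\Big)^{1/2}
\big(e^{-i\p_\varpi^2/(2\mathsf kr)}F\big)(0).
\]
The amplitude $F$ is a Schwartz function at scale $\sqrt{\nu/t}$ about the point
$\vartheta=0$, uniformly in all parameters. The same holds for its derivatives
along $t\p_t$, $\sqrt{\nu/t}\,\p_\theta$ and $\p_{\mathsf k}$. At this scale
$e^{-i\p_\varpi^2/(2\mathsf kr)}$ is the Schr\"odinger group at a time $O(1/\nu)$,
so it equals $1+O(1/\nu)$ on the Schwartz class. Integration by parts in
$\mathsf k$ gives the decay in $s$. The term $F(0)$ produces
$t^{-1/2}e^{-\beta^2t\theta^2/(2\nu)}a(s)\mathbf r=\e w_1\mathbf r$, up to the
stated errors. Finally, the amplitude of $b$ has a factor $O(|\vartheta|/\nu)$, and
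that of $(n-u_r,u_\theta)$ has a factor $O(|\vartheta|+|\theta|)$.
\end{proof}

Let $V_3$ be $\zeta$ times the field with polar components
\begin{equation}\label{V3}
n=w_3+\varsigma,\quad u_r=w_3,\quad u_\theta=t^{-1}\p_\theta\Psi-\beta b_\theta,\quad
b_r=0,\quad b_\theta=-\frac{\beta\theta}\nu\Psi,
\end{equation}
where $\varsigma=-\p_t'\Psi-\beta^2\theta^2\Psi/\nu-\frac12P''(1)\e^2w^2$. Then
$\zeta\varsigma\in\cA^1$ and $\zeta(u_\theta,b_\theta)\in\nu^{-1/2}\cA^{1/2}$.

\begin{Lem}\label{resid}
The function $V^\flat=\e V_1+\e^2V_3$ satisfies
$\cP_{V^\flat}V^\flat=f+(0,\dv g)$, where for each $N$
\begin{equation}\label{res}
\|Z^{\le N}f\|_{L^1(0,t_0;L^2)}+\nu^{-1/2}\|Z^{\le N}g\|_{L^2(0,t_0;L^2)}
\le C\nu^{-1}\e^2R^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
We have $V^\flat=\e^2\zeta w\mathbf r+\e(\nu^{-1}\cA^{1/2}+\cA_\nu^1)$. Inserting
this in the nonlinear terms gives
\[
\e^{-2}(\cP_{V^\flat}-\cL)V^\flat
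=\e^2\zeta w\p_sw\,(2,P''(1)e_r,0)+\nu^{-1}\cA^1+\cA_\nu^{3/2}.
\]
Terms containing a derivative of $\zeta$ are rapidly decreasing. Modulo
$\cA^{3/2}_\nu$, the components of $\cL V_3$ are $\zeta$ times
\begin{align*}
n:&\quad\p_t'w_3+w_3/t-\p_s\varsigma+t^{-1}\p_\theta u_\theta,\\
u_r:&\quad\p_t'w_3+\p_s\varsigma+\beta^2\theta^2w_3/\nu,\\
u_\theta:&\quad-\p_su_\theta+t^{-1}\p_\theta w_3-\beta\p_sb_\theta,\\
b:&\quad\p_s\big[\beta t^{-1}\p_\theta(\theta\Psi)e_r
-(b_\theta+\nu\p_sb_\theta+\beta\theta w_3+\beta u_\theta)e_\theta\big].
\end{align*}
The third line vanishes. By the choice of $\varsigma$, the second line cancels its
nonlinear term. By \eqref{burg}, the first line and its nonlinear term then add up
to $t^{-1}\p_\theta u_\theta$, which contributes $\nu^{-1}\cA^1$. In the last line
$\nu\p_sb_\theta+\beta\theta w_3=0$, and we use $\p_sF=\dv(F\otimes e_r)-F/r$. Thus
\[
f\in\e^2(\nu^{-1}\cA^1+\cA_\nu^{3/2}),\qquad
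g\in\e^2(\nu^{-1/2}\cA^{1/2}+\cA^1_\nu).
\]
The left side of \eqref{res} is at most $C\nu^{-1}\e^2(\nu T)^{1/4}+C_\nu\e^2$,
which proves the lemma for small $\e$.
\end{proof}

\subsection{Estimates up to time $t_0$}

\begin{Prop}\label{pre}
Fix $N\ge7$ and $\sigma_0$. For each large $\nu$ there is a neighborhood
$\mathcal O$ of $\Phi_1$ such that, for $\Phi\in\mathcal O$ and small $\e$, the
solution exists on $[0,t_0]$ and satisfies $\|V\|_{W^{1,\infty}}\le C_\nu\e$ there.
At $t=t_0$ the difference $\tilde W=V-V^\flat$, with magnetic part $\tilde b$,
satisfies
\begin{equation}\label{close}
\|Z^{\le N-1}\tilde W\|_{L^2}+R\|\nabla Z^{\le N-1}\tilde b\|_{L^2}
+\lambda^{-1}\|\Pi Z^{\le N-1}\tilde W\|_{L^2(\cQ)}\le C\nu^{-1}\e^2R^{1/2},
\end{equation}
where $\cQ=\{|r-t|\le t/T,\ |\theta|\le\lambda\}$.
\end{Prop}

\begin{proof}
Let $V_2=G(t)(\Phi-\Phi_1)$. Choose $\mathcal O$ so small that for $V_2$ the right
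side of \eqref{d2}, at order $N+1$, is at most $\nu^{-2}$. Then
$V^a=V^\flat+\e V_2$ still has a residual satisfying \eqref{res}, and
$\int_0^{t_0}\|Z^{\le N+1}V^a\|_{L^\infty}dt\le C$. The function $W=V-V^a$ solves
\[
\cP_VW=-f-(0,\dv g)-\sum_a(S_a(V)-S_a(V^a))\p_aV^a .
\]
Since $W(0)=0$, the equation gives $\|Z^{\le N}W(0)\|_{L^2}\le C_\nu\e^2$.

Assume on an initial interval that $\|Z^{\le N}W\|_{L^2}\le\lambda$ and
$\int\|Z^{\le N-3}W\|_{L^\infty}dt\le1$. Apply \eqref{enN} with $\omega=\omega_*$,
then \eqref{ghost} and Gronwall's inequality. With $e_*=\nu^{-1}\e^2R^{1/2}$ and
$b$ the magnetic part of $W$, we get
\begin{equation}\label{st1}
\sup\|Z^{\le N}W\|_{L^2}^2+\nu\int\|\nabla Z^{\le N}b\|^2_{L^2}dt
+\frac1\nu\iint_{|x_1-t|\le10\nu}|\Pi Z^{\le N}W|^2\le Ce_*^2 .
\end{equation}
This improves the first assumption, because $e_*/\lambda\to0$ as $\e\to0$.

For the second, use the ordinary Sobolev inequality when $t\le1/\lambda$, and Lemma
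\ref{sob} afterwards. For $t\ge1/\lambda$ and $|\alpha|\le N-3$, \eqref{comm} gives
\[
\|\cL Z^\alpha W\|_{H^1}\le C\big(\lambda\|Z^{\le N}W\|_{L^2}
+\nu\|\nabla Z^{\le N}b\|_{L^2}+\|Z^{\le N}(f,g)\|_{L^2}\big).
\]
The time integral of the right side is at most $CRe_*$. Therefore
\[
\int\|Z^{\le N-3}W\|_{L^\infty}dt
\le Ce_*\big(\lambda^{-1}+(T/\lambda)^{1/2}+(TR)^{1/2}\big)\le C\nu^{-1/2}.
\]
For large $\nu$ the solution thus reaches $t_0$, and \eqref{st1} holds on $[0,t_0]$.

By \eqref{d2} and Proposition \ref{energy}, $\e V_2$ also satisfies \eqref{st1} on
$[t_0/2,t_0]$. The set $\cQ$ is invariant under the flow of $\Sigma$ and lies in
$\{|x_1-t|\le10\nu\}$. The one-dimensional Sobolev inequality along $\Sigma$ now
gives \eqref{close}.
\end{proof}

\subsection{Characteristic coordinates}

Put $V=\e^2U$. From now on $U=(v,b)$, where $v=(n,u_r,u_\theta)$ and
$b=(b_r,b_\theta)$. On the annulus $\mathcal U=\{\frac12\le r/t\le\frac32\}$ we use
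\[
\sigma=\log(t/T),\quad X=T(r/t-1),\quad Y=\theta/\lambda,\quad
\varrho=1+X/T,\quad D=\varrho^{-1}\p_Y .
\]
Then $\p_\sigma=\Sigma$, $\p_X=e^\sigma\p_r$, $\p_Y=\lambda\Omega$,
$dx=Re^{2\sigma}\varrho\,dXdY$ and $\cQ=\{|X|,|Y|\le1\}$. On $\mathcal U$ these
three derivatives define norms equivalent to those of the fields $Z$. Set
\[
\Gamma=(p,q)=(R\p_Xb,Db),\qquad z=\lambda^{-1}(n-u_r,u_\theta).
\]
The function $z$ is used only on $\cQ$. With
$u_2=u_r\sin\lambda Y+u_\theta\cos\lambda Y$ and
$\mathsf j=T\p_Xb_\theta-\lambda^{-1}Db_r$, the equation $t\cP_VU=0$ becomes
\begin{equation}\label{pol}
\left\{\begin{aligned}
&T\p_X(u_r-n)+\lambda^{-1}Du_\theta+\mathcal B_n=0,\\
&T\p_X(n-u_r)-\beta\mathsf j\sin\lambda Y+\mathcal B_r=0,\\
&-T\p_Xu_\theta+\lambda^{-1}Dn-\beta\mathsf j\cos\lambda Y+\mathcal B_\theta=0,\\
&-T\p_Xb+\beta(\lambda^{-1}Du_2,-T\p_Xu_2)-e^{-\sigma}(R\p_Xp+Dq)+\mathcal B_b=0 .
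\end{aligned}\right.
\end{equation}
All large coefficients are displayed. The remaining terms are
\[
\mathcal B=S_0(V)(\p_\sigma-X\p_X)U+\mathsf M(U)\p_XU+R^{-1}\cc\,DU+\cc\,U
+(0,\lambda\cc\,\Gamma).
\]
Here $\mathsf M(U)=T[(S_1-S_0)(U/T)-(S_1-S_0)(0)]$. The letter $\cc$ stands for
smooth functions of the coordinates and the unknowns that are bounded, with all
derivatives, uniformly in $\nu$ and $\e$ when the unknowns are bounded.

In these variables $w$ does not depend on $\nu$ or $\e$. Its characteristics
$X_\sigma=\gamma w-X$ are
\[
X=e^{-\sigma}\big(y+\gamma a(y)J\big),\qquad
J=\int_0^{e^\sigma}t'^{-1/2}e^{-\beta^2t'Y^2/2}dt' .
\]
For $\sigma\le0$ we have $\p_yX>0$, except at the origin $\sigma=y=Y=0$. There
$\p_yX=0$, $\p_\sigma\p_yX=-\frac12$ and $\p_y^3X>0$. Also $X=0$ when $y=0$.

For $\sigma\le0$ near $0$, choose a smooth function $\phi^0(\sigma,y,Y)$ that
equals this map for $(y,Y)$ near $0$, equals $y$ for $(y,Y)$ outside a compact
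subset of $(-1,1)^2$, and has $\p_y\phi^0>0$ away from the origin. To construct it,
interpolate between $\p_yX$ and $1$, and correct the integrals over $y>0$ and $y<0$
by small bumps. The function $w(\sigma,\phi^0,Y)$ is smooth up to $\sigma=0$.

Let $\chi_0(y,Y)$ be a cutoff supported where $\phi^0$ is characteristic and equal
to $1$ on an open neighborhood $\cQ_0$ of $0$. Define $X=\phi(\sigma,y,Y)$ by
\begin{equation}\label{eik}
\begin{gathered}
\phi_\sigma=\chi_0h+(1-\chi_0)\phi^0_\sigma,\qquad \phi(\sigma_0)=\phi^0(\sigma_0),\\
h=T\Big(\sqrt{P'(1+n/T)(1+\mathsf m^2)}-1\Big)+u_r-\mathsf mu_\theta-\phi,\qquad
\mathsf m=\frac{\phi_Y}{R\varrho},
\end{gathered}
\end{equation}
where $U$ is evaluated at $X=\phi$. This scalar first order equation has a local
smooth solution. It continues as long as $V$ is smooth and $\phi$ is bounded in
$C^2$. On $\cQ_0$ it says that the surfaces $y=\text{const}$ are sound
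characteristics. Outside $\cQ$ we have $\phi=y$.

Henceforth all functions are expressed in $(\sigma,y,Y)$, and $\p$ denotes
derivatives in these variables. We keep $\p_X$ and $D$ for the old operators, so
\[
\mu=\phi_y,\qquad \mu\p_X=\p_y,\qquad \mu D=\varrho^{-1}(\mu\p_Y-\phi_Y\p_y).
\]
Let $\tau(\sigma)=\min\mu$ and $\tau_0=\tau(\sigma_0)$. The unknowns are
$\Xi=(U,\Gamma,z,\phi-y,\p(\phi-y))$. We write
$|\Xi|_l=1_{\cQ}+\sum_{|\alpha|\le l}|\p^\alpha\Xi|$, where $z$ is counted only on
$\cQ$. Let $\|\cdot\|$ be the norm of $L^2(\mathcal U,dydY)$ and
$\|f\|_\mu=\|\mu^{1/2}f\|$. Away from the front we use
\[
\|f\|_{\rm out}^2=R^{-1}\int_{|r/t-1|\ge1/4}|f|^2dx
+\nu^{3/2}R^{-1}\int_{r\le t/8}|f|^2dx .
\]
Finally, set
\[
\Lambda_l=\big\||\Xi|_l\big\|+\Lambda_l^{\rm out},\qquad
\Lambda_l^{\rm out}=\|(Z^{\le l}U,R\nabla Z^{\le l}b)\|_{\rm out}.
\]

An integer $A\ge1$ will be fixed below. We put $m=A+5$ and $k=2m-1$. Constants
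$C_0$ depend only on $\beta,P,a,\phi^0$ and the fixed cutoffs, while $C$ may also
depend on $k$. The parameters are chosen in the order
$A,\sigma_0,\nu,\mathcal O,\e$.

\smallskip
\textbf{The data at $\sigma_0$.}
Apply Proposition \ref{pre} with $N=k+4$. We claim that, for $\nu$ large in terms
of $\sigma_0$,
\begin{equation}\label{init}
\Lambda_k(\sigma_0)\le C,\qquad \Lambda_k^{\rm out}(\sigma_0)\le\tau_0,
\end{equation}
with $C$ independent of $\sigma_0$.

By \eqref{close}, $\tilde W$ contributes $O(\nu^{-1/4})$ to these norms. By Lemma
\ref{beam}, $V_1$ contributes to $(U,\Gamma,z)$ functions whose
$(\sigma,X,Y)$-derivatives are bounded in $L^2\cap L^\infty$ independently of
$\sigma_0$. By \eqref{V3}, $V_3$ contributes $w_3\mathbf r$ to $U$ and
$(0,-\beta e^\sigma Yw_3)$ to $p$, up to errors $O(1/\nu)$ in $(U,\Gamma,z)$. The
contributions of $V_1$ and $V_3$ to $\Lambda^{\rm out}_k$ tend to $0$ with $\e$.

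Moreover $h=\gamma n-\phi+\nu^{-1}\cc$. Solving \eqref{eik} for time derivatives,
we see that the derivatives of $(U,\phi,\p\phi)$ of order at most $k$ at $\sigma_0$
converge, as $\nu\to\infty$, to those of
$(w(\sigma,\phi^0,Y)\mathbf r,\phi^0,\p\phi^0)$. Since this limit is smooth up to
$\sigma=0$, \eqref{init} follows.

\smallskip
\textbf{The bootstrap assumption.}
We work on an interval $[\sigma_0,\sigma_1]$ on which $V$ and $\phi$ are smooth,
$\tau>0$, and
\begin{equation}\label{boot}
\int_{\sigma_0}^{\sigma_1}\Lambda_{m+3}\,d\sigma\le\tau_0^{1/4}.
\end{equation}
Since $\p_\sigma$ is one of our derivatives, $|\Lambda_l'|\le C\Lambda_{l+1}$, and
likewise for $\Lambda^{\rm out}_l$. By the Sobolev inequality,
\[
|\p^{\le m}(\Xi(\sigma)-\Xi(\sigma_0))|\le C\tau_0^{1/4}\ \text{ on }\mathcal U,\qquad
\Lambda^{\rm out}_{m+2}\le C\tau_0^{1/4}.
\]
Apply Lemma \ref{sob} and \eqref{comm} to $Z^\alpha U$. In \eqref{sob2} we lose the
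factor $\lambda R=\nu$, which the weight $\nu^{3/2}$ compensates. For $\sigma_0$
close to $0$ we obtain
\begin{equation}\label{ptw}
|\Xi|_m\le C\ \text{ on }\mathcal U,\qquad |Z^{\le m}U|\le1\ \text{ outside }\mathcal U .
\end{equation}

In addition, $(U,\phi,\p\phi)$ is close in $C^2$ to the limit solution at
$\sigma=0$. Hence the first derivatives of these functions are bounded by $C_0$,
and $\mu\ge c$ outside $\cQ_0$. Where $\mu\le c$ we have
$-1\le\mu_\sigma\le-\frac14$ and $\mu_{yy}\ge c$. Consequently
\begin{equation}\label{tau}
-1\le\tau'\le-\tfrac14\ \text{ a.e.},\qquad \sigma_1-\sigma_0\le4\tau_0,\qquad
\sup_Y\int_{-1}^1\mu^{-1}dy\le C\tau^{-1/2}.
\end{equation}

We record two consequences. Since $\int_{-1}^1\mu\,dy=2$, we have
$\sup_y|f|^2\le\int_{-1}^1(\mu|f|^2+2|f||f_y|)dy$. This gives the trace inequality
\begin{equation}\label{trace}
\int_{\cQ}\mu^{-1}|f|^2dydY\le C\tau^{-1/2}\int_{\cQ}\big(\mu|f|^2+|f||f_y|\big)dydY .
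\end{equation}
Integrating $(\tau^{2l-1}f^2)'$ gives, for real $l\ge1$, Hardy's inequality
\begin{equation}\label{hardy}
\int_{\sigma_0}^{\sigma_1}\tau^{2l-2}f^2d\sigma
\le Cf(\sigma_0)^2+C\int_{\sigma_0}^{\sigma_1}\tau^{2l}(f')^2d\sigma .
\end{equation}

\subsection{The a priori estimate up to the shock}

For $|\alpha|=k$ define
\[
\psi=\mu^{-1}\p^\alpha\phi,\qquad \dot f=\p^\alpha f-\psi\,\p_yf .
\]
Sums over $|\alpha|=k$ are understood in the following definitions:
\begin{gather*}
\cE^2=\|(\dot U,\psi)\|_\mu^2+\|Z^{\le k}U\|^2_{\rm out},\qquad
\cD^2=\|\p^k\Gamma\|_\mu^2+\|R\nabla Z^{\le k}b\|_{\rm out}^2,\\
\cW=\lambda^{-1}\big\|1_{\{|y|\le\nu,|Y|\le2\}}\Pi\dot U\big\|_\mu,\qquad
\cZ=\|1_{\cQ}\dot z\|,\\
L=\big\||\Xi|_{k-1}\big\|,\qquad L_0=\big\||\Xi|_{k-2}\big\|+\|\p^{k-1}(U,z)\|,\\
\cM^2=\tau^{-1}\cE^2+\cD^2+\cW^2+\cZ^2+\tau^{-1}L^2+\tau^{-2}L_0^2 .
\end{gather*}
We also put $\tn f^2=\int_{\sigma_0}^{\sigma_1}\tau^{2A}f^2d\sigma$ and
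$\kappa=\nu^{-1/2}+\tau_0^{1/4}$.

\begin{Prop}\label{main}
There is an integer $A$ such that, if $\kappa$ is small enough, then \eqref{init}
and \eqref{boot} imply $\tn\cM\le C$.
\end{Prop}

The proof relies on three lemmas. We shall repeatedly use
\begin{equation}\label{basic}
\|\dot U\|+\|\psi\|+\|\p^kU\|\le C\cM,\qquad
\cE+L+\|\mu^{-1/2}\p^k\phi\|+\tau^{-1/2}L_0\le C\tau^{1/2}\cM .
\end{equation}
In a product of derivatives of $\Xi$ of total order at most $k+1=2m$, all factors
but one are bounded by \eqref{ptw}.

\begin{Lem}\label{struct}
On $\cQ$ we have $|\p_yz|\le C/\nu$, and hence $\|\p^kz\|\le C(\cZ+\cM/\nu)$. The
function $\mathsf E=p+\beta e^\sigma(0,u_2/\lambda)$ satisfies
\begin{equation}\label{Eeq}
\p_y\mathsf E=\cc+R^{-1}\cc\,\p(U,z)+R^{-1}\mu\,\cc\,\p\Gamma\qquad\text{on }\cQ .
\end{equation}
Furthermore,
\begin{equation}\label{char}
\p_\sigma n=\cc+\cc\,\p z+\nu^{-1}\cc\,\p U\qquad\text{on }\cQ_0 .
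\end{equation}
\end{Lem}

\begin{proof}
Multiply \eqref{pol} by $\mu$, and use $\p_yb=\mu p/R$ and
$\mathsf j=\lambda^{-1}(p_\theta-q_r)$. The second and third equations give
$|T\lambda\p_yz|\le C/\lambda$. This is the first assertion, since $T\lambda^2=\nu$.

On $\cQ$ we have $u_2/\lambda=\cc$. The last equation, divided by $R$, therefore
reads
\[
\p_y\mathsf E=\cc+R^{-1}\cc\,\p(U,z)-R^{-1}\mu Dq .
\]
Commuting $\p_X$ with $D$ gives $\p_yq=R^{-1}\mu Dp+\cc$. Consequently
\[
R^{-1}\mu Dq=\mathsf m^2\p_yp+R^{-1}\mu\,\cc\,\p\Gamma+\cc .
\]
Since $\p_yp=\p_y\mathsf E+\cc\,\p(U,z)$, division by $1+\mathsf m^2$ yields
\eqref{Eeq}.

Let $K_r$ and $K_\theta$ be the symmetric matrices given by $K_rv=(u_r,n,0)$ and
$K_\theta v=(u_\theta,0,n)$. On $\cQ$ the first three equations are
\begin{equation}\label{veq}
\mu S_0\p_\sigma v+\lambda^{-1}\mu\,\mathsf S\,\p_Yv+T\mathsf N\p_yv
=\mu\beta\mathsf j\,(0,\sin\lambda Y,\cos\lambda Y)+\mu\,\cc,
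\end{equation}
where $S_0$ denotes the fluid block and
\[
\mathsf S=K_\theta+T^{-1}\cc,\qquad
\mathsf N=K_r-I-R^{-1}\phi_YK_\theta+T^{-1}\cc .
\]
On $\cQ_0$, \eqref{eik} says that the largest eigenvalue of the symmetric matrix
$\mathsf N$ is zero. It is simple, with eigenvector $(1,1,0)+R^{-1}\cc$. Take the
scalar product of \eqref{veq} with this vector and divide by $\mu$. Since
$\lambda R=\nu$ and $u_r=n-\lambda z_1$, we obtain \eqref{char}.
\end{proof}

\begin{Lem}\label{mag}
Let $\mathsf H=(R\p_X\dot b,D\dot b)-\dot\Gamma$. Then
$\|\mathsf H\|_\mu+\|\mu^{-1/2}\dot b\|\le C\kappa\cM$.
\end{Lem}

\begin{proof}
Differentiating \eqref{Eeq} $k-1$ times gives
$\|\p_y\p^{k-1}\mathsf E\|_{L^2(\cQ)}\le C(L+\cM/R)$. By \eqref{trace} and
\eqref{basic},
\[
\|\mu^{-1/2}\p^{k-1}\mathsf E\|^2_{L^2(\cQ)}\le C\tau^{-1/2}L(L+\cM/R)\le C\kappa^2\cM^2 .
\]
The same bound holds for $\p^{k-1}p$, because
$\|\p^{k-1}(\mathsf E-p)\|_{L^2(\cQ)}\le CL_0$.

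From $R\p_yb=\mu p$ we get $R\dot b=R\p^\alpha b-p\,\p^\alpha\phi$, and hence
\[
\mu\mathsf H_1=\p^\alpha(\mu p)-\mu\p^\alpha p-p\,\p^\alpha\mu .
\]
The right side vanishes outside $\cQ$ and is bounded by
$C(|\p^{k-1}p|+|\p^k\phi|+|\Xi|_{k-2})$. So $\|\mathsf H_1\|_\mu\le C\kappa\cM$.

Next apply $\p^\alpha$ to $\varrho q=\p_Yb-\phi_Yp/R$ and compare with $D\dot b$.
The terms containing $\p_Y\p^\alpha\phi$ cancel, which leaves
$|\mathsf H_2|\le C(|\mathsf H_1|+|\psi|+|\Xi|_{k-1})$. This proves the bound for
$\mathsf H$.

In particular $\|\p_X\dot b\|_\mu\le C\cM/R$. Then \eqref{trace} gives
$\|\mu^{-1/2}\dot b\|^2\le C\tau^{-1/2}\cE(\cE+\cM/R)\le C\kappa^2\cM^2$.
\end{proof}

\begin{Lem}\label{good}
The good unknown satisfies
$t\cP_V\dot U=\mu^{-1}(F^v,F^b)+(0,R\p_XG_1+DG_2)$ on $\mathcal U$, where
$\|G\|_\mu\le C\kappa\cM$ and
\begin{equation}\label{F}
\int\big(|F^v\cdot\dot v|+|F^b\cdot\dot b|\big)dydY
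\le C_0\|\dot U\|^2+C(\cZ+\kappa\cM)\cM .
\end{equation}
\end{Lem}

\begin{proof}
Let $\mathcal F(U,\Gamma,\phi)$ be $\mu$ times the left side of \eqref{pol}. It
transforms as a density under changes of the label $y$. Thus its derivative in the
direction $\psi\p_y(U,\Gamma,\phi)$ is $\p_y(\psi\mathcal F)=0$. Since
$\dot\phi=0$, it follows that
\[
d\mathcal F[\dot U,\dot\Gamma,0]=-\mathcal R,\qquad
\mathcal R:=\p^\alpha\mathcal F-d\mathcal F[\p^\alpha(U,\Gamma,\phi)] .
\]
The left side equals $\mu t\cP_V\dot U$, plus a term bounded by $C_0|\dot U|$, plus
\[
\mu\big(0,e^{-\sigma}(R\p_X\mathsf H_1+D\mathsf H_2)+\lambda\cc\,\mathsf H\big).
\]
The last expression is acceptable by Lemma \ref{mag}, so it remains to bound
$\mathcal R$. By Leibniz's rule, a term $\cc\,\p f$ of $\mathcal F$, with $f$ a
component of $(U,\Gamma,z)$, contributes
\begin{equation}\label{leib}
\sum_i\alpha_i(\p_i\cc)\,\p^{\alpha-e_i}\p f+O(|\Xi|_{k-1}).
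\end{equation}
Terms with constant coefficients contribute nothing.

\emph{Magnetic rows.} Each derivative of $\sin\lambda Y$ or $\cos\lambda Y$ gains
a factor $\lambda$. So the terms $T\p_yu_2$ and $e^{-\sigma}R\p_yp$ contribute
$R\p_y$ of a function bounded by $C|\Xi|_{k-1}$, which we include in $G_1$. The
other terms contribute $O(|\p^k(U,\Gamma,z)|+|\Xi|_{k-1})$. Here we used
$u_2/\lambda=\cc$ on $\cQ$; outside $\cQ$ we used that $\phi=y$ and that derivatives
of $\varrho$ are $O(1/T)$. The pairing with $\dot b$ is at most
$C\cM\|\mu^{-1/2}\dot b\|\le C\kappa\cM^2$.

\emph{Fluid rows.} The terms $T\p_yb_\theta\sin\lambda Y$ and
$T\p_yb_\theta\cos\lambda Y$ contribute $O(|\Xi|_{k-1})$, because
$\lambda T\p_yb=\mu p$. Outside $\cQ$ it follows that
$|\mathcal R^v|\le C(|\p^kU|+|\Xi|_{k-1})$. On $\cQ$, \eqref{leib} gives
\[
|\mathcal R_n|+|\mathcal R_r|+\lambda|\mathcal R_\theta|
\le C\big(|\p^k(U,z)|+|\Xi|_{k-1}\big),
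\]
and we write
\[
\mathcal R^v\cdot\dot v=(\mathcal R_n+\mathcal R_r)\dot n
-\lambda\mathcal R_r\dot z_1+\lambda\mathcal R_\theta\dot z_2 .
\]
The last two terms have integral at most $C\cZ\cM$. Outside $\cQ_0$ we have
$\mu\ge c$, so the remaining contributions from there are at most
$C\cE\cM\le C\kappa\cM^2$.

On $\cQ_0$ add the first two rows of $\mathcal F$. The terms $T\p_y(n-u_r)$ cancel.
Apart from the term in $T\p_yb_\theta$, already treated, the sum is
\[
2\mu\,\p_\sigma n+2(\gamma n-\phi-\phi_\sigma)\p_yn
+\nu^{-1}\cc\,\p U+\cc\,\p(z,b)+\cc .
\]
By \eqref{eik}, the coefficient $\gamma n-\phi-\phi_\sigma$ and its first
derivatives are $O(1/\nu)$. The derivatives $\p^{k-1}\p_\sigma n$ are given by
\eqref{char}. Therefore \eqref{leib} yields
\[
|\mathcal R_n+\mathcal R_r|\le C\big(\nu^{-1}|\p^kU|+|\p^k(z,b)|+|\Xi|_{k-1}\big)
\qquad\text{on }\cQ_0 .
\]
By Lemmas \ref{struct} and \ref{mag}, the right side has norm at most
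$C(\cZ+\kappa\cM)$. This proves \eqref{F}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
\textbf{Step I. The energy inequality.}
Let $\chi_1,\chi_2$ be cutoffs depending on $|r/t-1|$. We take $\chi_1=1$ on
$[0,\frac14]$ and $\chi_1=0$ beyond $\frac12$, while $\chi_2=0$ on $[0,\frac18]$
and $\chi_2=1$ beyond $\frac14$. Let $\chi_3$ be a nonincreasing function of
$r/t+4(\sigma-\sigma_0)$, equal to $1$ below $\frac14$ and to $0$ above $\frac12$.
Define
\[
\mathcal H=R^{-1}\int\chi_1^2\omega_*S_0\dot U\cdot\dot U\,dx+\|\psi\|_\mu^2
+R^{-1}\big(H_k^{\chi_2^2}+\nu^{3/2}H_k^{\chi_3^2}\big),
\]
where the last two energies are those of Proposition \ref{energy} for $W=U$. Then
$\cE^2\le C\mathcal H$, and
$\int_{\cQ}(|\dot U|^2+\psi^2)\,dydY\le C_0\mathcal H/\tau$. We claim that
\begin{equation}\label{Hineq}
\frac{d\mathcal H}{d\sigma}+c(\cD^2+\cW^2)
\le\frac{C_0}\tau\mathcal H+C(\cZ+\kappa\cM)\cM .
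\end{equation}

For the first part of $\mathcal H$, apply \eqref{en0} and \eqref{ghost} to the
equation of Lemma \ref{good}, and multiply by $t/R$. We have
$t|\p_{t,x}V|\le C_0/\mu$ and $t/\nu=e^\sigma\lambda^{-2}$. Up to a term
$O(\lambda|G|/t)$, the expression $t^{-1}(R\p_XG_1+DG_2)$ is the divergence of a
field $g$ with $t|g|^2/\nu\le C|G|^2$. By Lemma \ref{mag}, the dissipation controls
$\|\chi_1\p^k\Gamma\|^2_\mu$ up to $C\kappa^2\cM^2$. The ghost term controls
$\cW^2$. Derivatives of $\chi_1$ give $C\cE^2$.

For the second part, write \eqref{eik} as
$\phi_\sigma=\mathsf h(\sigma,y,Y,\phi,U,\phi_Y)$. Then
\[
(\p_\sigma-\mathsf h_{\phi_Y}\p_Y)\p^\alpha\phi
=\mathsf h_U\cdot(\dot U+\psi\p_yU)+O(|\Xi|_{k-1}).
\]
Multiply by $2\psi=2\mu^{-1}\p^\alpha\phi$ and integrate by parts in $Y$. This gives
\[
\frac d{d\sigma}\|\psi\|_\mu^2\le C_0\int_{\cQ}(|\dot U|^2+\psi^2)\,dydY+CL\cM .
\]

For the last part, use \eqref{enN} and \eqref{ptw}. All characteristic speeds are
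less than $2$, so $\sum_a\p_a(\chi_3^2)S_a\le0$. The other term of $I_{\chi_3^2}$
comes with the factor $t\nu^{5/2}|\nabla\chi_3|^2\le C$. Hence this part supplies
the rest of $\cD^2$, with errors $C(\cE^2+L^2)\le C\tau\cM^2$. This proves
\eqref{Hineq}.

The constant $C_0$ in \eqref{Hineq} does not depend on $k$, so we may fix an
integer $A\ge2(C_0+1)$. Multiply \eqref{Hineq} by $\tau^{2A}$ and integrate. Using
\eqref{tau} and $\mathcal H(\sigma_0)\le C/\tau_0$, we find
\begin{equation}\label{I}
\tn{\tau^{-1/2}\cE}^2+\tn\cD^2+\tn\cW^2\le C+C\big(\tn\cZ+\kappa\tn\cM\big)\tn\cM .
\end{equation}

\textbf{Step II. Estimate of $\cZ$.}
Choose a bounded function $\mathfrak q(y)\ge0$, supported in $[-2,\nu]$, such that
$\mathfrak q'=1$ on $[-1,1]$, $0\le\mathfrak q'\le C$ on $[-2,2]$, and
$|\mathfrak q'|\le C/\nu$ for $y\ge2$. Let $\chi(Y)$ be a cutoff equal to $1$ on
$[-1,1]$ and supported in $[-2,2]$. Multiply the fluid rows of the equation in
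Lemma \ref{good} by $2(\nu R)^{-1}\mathfrak q\chi\dot v$ and integrate in $x$. The
time derivative term is $\nu^{-1}\mathcal H_1'$, where
\[
\mathcal H_1=R^{-1}\int\mathfrak q\chi S_0\dot v\cdot\dot v\,dx\ge0 .
\]
On the support of $\mathfrak q\chi$ we have $\|\dot z\|_\mu\le C(\cW+\cE)$. The
formulas for $\mathsf N$ and $\mathsf S$ hold there with errors $O((1+|y|)/T)$.

The derivative of $\mathfrak q$ produces the integral of
$-T\nu^{-1}\mathfrak q'\chi\,\mathsf N\dot v\cdot\dot v$, with respect to a measure
comparable to $dydY$. Since $(I-K_r)\dot v\cdot\dot v=\lambda^2|\dot z|^2$, this
integral is at least $c\cZ^2-C\cM^2/\nu$. The derivative of $\chi$ produces at most
$C\nu^{-1}(\cW+\cE)\cE$, because
$K_\theta\dot v\cdot\dot v=2\lambda\dot n\dot z_2$. The magnetic terms produce at
most $C\nu^{-1}(\cW+\cE)\|R\nabla\dot b\|_\mu$, since their linear part is paired
only with $\dot u_2$. By \eqref{F}, all other terms are at most $C\cM^2/\nu$. Thus
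\[
\nu^{-1}\mathcal H_1'+c\cZ^2\le C\nu^{-1}\cM^2 .
\]
Since $\tau$ decreases, multiplying by $\tau^{2A}$ and integrating gives
\begin{equation}\label{II}
\tn\cZ\le C\nu^{-1/2}(1+\tn\cM).
\end{equation}

\textbf{Step III. The lower order terms.}
By the definitions and Lemma \ref{struct},
\[
L\le C(L_0+\cE+\|\p^{k-1}\Gamma\|),\quad
\Big|\frac d{d\sigma}\|\p^{k-1}\Gamma\|\Big|\le C\tau^{-1/2}\cD,\quad
|L_0'|\le C(L+\tau^{-1/2}\cE+\cZ).
\]
Apply \eqref{hardy} to $\|\p^{k-1}\Gamma\|$ with $l=A+\frac12$, and to $L_0$ with
$l=A$. We obtain
\[
\tn{\tau^{-1/2}L}+\tn{\tau^{-1}L_0}
\le C\big(1+\tn{\tau^{-1/2}\cE}+\tn\cD+\tn\cZ+\tau_0^{1/2}\tn\cM\big).
\]
Together with \eqref{I} and \eqref{II}, this yields
$\tn\cM^2\le C+C\kappa\tn\cM^2$. The proposition follows for small $\kappa$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{Thm2}}

Since $\Lambda_{k-1}\le C\cM$, Proposition \ref{main} gives
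$\int\tau^{2A}\Lambda_{k-1}^2d\sigma\le C$. Apply \eqref{hardy} $A$ times, using
\eqref{init} and $|\Lambda_l'|\le C\Lambda_{l+1}$. Because $k-1-A=m+3$, we get
\[
\int_{\sigma_0}^{\sigma_1}\Lambda_{m+3}^2\,d\sigma\le C,\qquad\text{and hence}\qquad
\int_{\sigma_0}^{\sigma_1}\Lambda_{m+3}\,d\sigma\le C\tau_0^{1/2}.
\]
For $\sigma_0$ close to $0$ this improves \eqref{boot}. We now fix $\sigma_0$, then
$\nu$, then $\mathcal O$ and $\e_0$.

Let $\sigma_*\le\sigma_0+4\tau_0$ be the supremum of the admissible $\sigma_1$.
Suppose that $\tau$ had a positive limit at $\sigma_*$. The bound on
$\Lambda_{m+2}$ would then bound $V$ in $H^4$ and $\phi-y$ in $C^2$. Both functions
would continue past $\sigma_*$, and so would \eqref{boot}, a contradiction. Thus
$\tau\to0$ as $\sigma\to\sigma_*$. With $T_*=Te^{\sigma_*}\in[T/2,2T]$, \eqref{tau}
shows that $\tau$ is comparable to $(T_*-t)/T$.

On $[t_0,T_*)$, \eqref{ptw} gives
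\[
\|V\|_{L^\infty}+\|\nabla B\|_{L^\infty}\le C\e^2,\qquad
\|\nabla V\|_{L^\infty}\le C\e^2/\tau .
\]
A minimum point of $\mu$ lies near the origin. There $\p_yn$ and $\p_yu_r$ are
close to $a'(0)\ne0$, and $\p_rV=\e^2e^{-\sigma}\tau^{-1}\p_yU$. This proves
\eqref{rate}, and shows that $T_\e=T_*$. The bounds for $t\le t_0$ are contained in
Proposition \ref{pre}. Undoing the dilation, with $\ell=\eta/\nu$, completes the
proof.\qed

\end{document}
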